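\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\MM}{\mathbb M}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\mc}{\mathfrak C}
\newcommand{\mcrs}{\mathfrak C^{\mathrm{rs}}}
\newcommand{\co}{\mathscr O}
\newcommand{\cu}{\mathscr U}
\newcommand{\ce}{\mathscr E}
\newcommand{\cg}{\mathscr G}
\newcommand{\cm}{\mathscr M}
\newcommand{\cn}{\mathscr N}
\newcommand{\cp}{\mathscr P}
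\newcommand{\cv}{\mathscr V}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pet}{\pi_1^{\text{\rm\'et}}}
\newcommand{\aro}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Connections without a good compactification]{Regular-singular connections on relative schemes without a good compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth scheme with connected fibres over $R=\CC\llbracket t_1,\ldots,t_r\rrbracket/I$. When $U$ is the complement of a relative normal crossings divisor in a smooth proper scheme, Hai and dos Santos proved that regular-singular $R$-connections on $U$ correspond to representations, on finite $R$-modules, of the fundamental group of the special fibre. We dispense with the compactification and find the exact range of this correspondence. It holds if and only if the cospecialization maps from the \'etale fundamental group of the special fibre to those of the other geometric fibres are bijective. The monodromy functor is fully faithful if and only if these maps are surjective. We deduce a geometric criterion with optimal codimension bounds, a fibrewise test for the existence of logarithmic models, and a way to compute differential Galois groups in degenerating families.
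\end{abstract}

\maketitle

\section{Introduction}

This paper determines the smooth schemes over a complete local $\CC$-algebra on which regular-singular connections are classified by their monodromy.

Over $\CC$ itself there is no restriction. Deligne proved that on any smooth connected variety the regular-singular connections form a category equivalent to that of finite dimensional representations of the fundamental group \cite[II.5.9]{deligne}. His proof uses a compactification by a normal crossings divisor. Such a compactification always exists, and regularity does not depend on it.

Now let $S$ be the spectrum of $R=\CC\llbracket t_1,\ldots,t_r\rrbracket/I$, and let $U\to S$ be smooth, separated and of finite type, with non-empty connected fibres. Write $\Ga$ for the topological fundamental group of the special fibre $U_0$. Hai and dos Santos \cite[Corollary 6.15]{hds} extended Deligne's theorem to the case where $U$ has a \emph{good compactification}: $U=X\smallsetminus Y$, with $X$ smooth and proper over $S$ and $Y$ a relative normal crossings divisor (with smooth components, in their setting). They show that the connections on $U$ having a logarithmic model on $X$ are equivalent to the representations of $\Ga$ on finite $R$-modules. The compactification thus enters both the hypothesis and the definition of regularity, and the authors leave both matters open \cite[Remarks 6.2 and 6.13]{hds}. The hypothesis is a strong one, since it forbids any change in the topology of the fibres.

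We call a connection on $U/S$ \emph{regular-singular} if its restriction to each fibre is regular-singular in Deligne's sense. For every $U$ there is then a monodromy functor
\[
\Mon:\left\{\begin{array}{c}\text{regular-singular}\\ \text{connections on $U/S$}\end{array}\right\}\aro\left\{\begin{array}{c}\text{representations of $\Ga$}\\ \text{on finite $R$-modules}\end{array}\right\}.
\]
Because $U$ is smooth, a loop in $U_0$ can be moved into the nearby fibres. For each $s\in S$ this gives a homomorphism of finitely generated groups $c_s:\Ga\to\Pi_s$, whose profinite completion is the \emph{cospecialization map}
\[
\wh c_s:\pet(U_0)\aro\pet(U_{\ov s}).
\]
The latter is defined purely algebraically. Our main result is the following.

\begin{thm}\label{main}
Let $U\to S$ be as above.
\begin{enumerate}[(1)]
\item The functor $\Mon$ is fully faithful if and only if $\wh c_s$ is surjective for every $s\in S$. In that case its essential image is stable under subobjects and quotients.
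\item The functor $\Mon$ is an equivalence of $R$-linear tensor categories if and only if $\wh c_s$ is bijective for every $s\in S$.
\item If every $c_s$ is surjective, the essential image of $\Mon$ consists of the representations $M$ such that, for every $s\in S$, the group $\Ker c_s$ acts trivially on the localization $M_s$.
\end{enumerate}
\end{thm}

The ring $R$ may be singular or non-reduced, and no flatness is required of the connections. By (2), the correspondence does not hold for all smooth $U$, but finite \'etale coverings detect every failure. We do not describe the essential image outside cases (2) and (3).

The conditions can be checked geometrically. Suppose that $U$ has a projective compactification which is good away from a closed subset $Z$. If $Z$ meets the special fibre in codimension at least $3$, then $\Mon$ is an equivalence. If the codimension is at least $2$, then (1) and (3) apply. Neither bound can be lowered. Theorem \ref{main} also adds something in the setting of \cite{hds}, because our category of connections is a priori larger than theirs. We find that a connection has a logarithmic model as soon as it is regular-singular on the finitely many fibres lying over its associated points (Corollary \ref{logmodels}).

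Here is the strategy. The proof in \cite{hds} applies Grothendieck's existence theorem on $X$ to both arrows and objects, and we need a substitute for each use. We descend $U$ to a family $\cu$ over a complex variety $T$. For arrows, observe that monodromy varies holomorphically on $T$. A subspace which is $\Ga$-stable over $R$ therefore stays $\Ga$-stable along the smallest analytic germ in $T$ through which $S$ factors. This germ is Zariski dense, so it contains a point which is generic in the sense of Weil. Deligne's theorem at that point produces a subconnection on the generic fibre. For objects, we spread a representation to a local system of $R$-modules on a tube around $U_0$ in the \emph{total space} $\cu$. After resolving $T$, the total space has a normal crossings compactification, whatever the fibres do. We take Deligne's extension there, and only afterwards identify the ring of coefficients with the ring of the base.

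We now go through the sections. Section \ref{setup} introduces regularity and monodromy, and provides a device (Proposition \ref{device}) for replacing $R$ by a normal domain. Section \ref{cosp} constructs $c_s$ and identifies its profinite completion. Section \ref{subs} shows that subrepresentations come from subconnections (Theorem \ref{subthm}). Section \ref{objects} constructs connections with given monodromy (Theorem \ref{objthm}). Section \ref{corr} proves Theorem \ref{main} and the consequences just mentioned, and Section \ref{apps} contains the application to differential Galois groups and some examples.

Let us finally mention related work. Hai, dos Santos and T\^am \cite{hdst} treat $R(\!(x)\!)$ and the punctured line algebraically, and \cite{hdstt} continues this over Henselian rings. Fiorot, Monteiro Fernandes and Sabbah \cite{fmfs1,fmfs2} prove a Riemann--Hilbert correspondence for relative regular holonomic $\mathscr D$-modules on a product of complex manifolds, and D'Agnolo, Guillermou and Schapira \cite{dgs} prove one with a formal parameter. In all these works the space and the singular locus do not vary with the parameter. Testing regularity on fibres is the approach of \cite{fmfs1,fmfs2}, and \cite{fmfs2} contains an analytic counterpart of Lemma \ref{serre}(2). The control of linear representations by profinite completions is due to Malcev and Grothendieck \cite{groth}. Esnault \cite{esnault} applies it to regular-singular connections and morphisms of varieties over a field, and Theorem \ref{main} may be seen as an analogue in which a degeneration replaces the morphism. Taking Deligne's extension on the total space of a family is the usual construction of isomonodromic deformations; see for instance \cite[\S3.2]{litt}. From \cite{hds} we borrow the method of working with finite dimensional coefficient algebras and then applying GAGA and the existence theorem.

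\subsection*{Notations and conventions}
\begin{enumerate}[1)]
\item A \emph{base ring} is a complete noetherian local $\CC$-algebra with residue field $\CC$. We fix one, $R$, with maximal ideal $\g r$, and put $R_k=R/\g r^{k+1}$, $S=\Spec R$ and $S_k=\Spec R_k$. Finite local $R$-algebras are base rings. An example is the normalization of $R/\g p$ for a prime $\g p$.
\item The morphism $U\to S$ is smooth, separated and of finite type, with non-empty connected fibres. By Hensel's lemma it has a section $\xi$, so its fibres are geometrically connected. We put $\Ga=\pi_1(U_0^\an,\xi_0)$.
\item Subscripts denote base change, and the subscript $k$ stands for $R_k$. The restriction of a sheaf $E$ to the fibre over a point $s$ is written $E|_s$.
\item Connections are integrable and have coherent underlying sheaves. We write $\Rep_R(\Ga)$ for the category of representations of $\Ga$ on finite $R$-modules.
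\item The fundamental group of a complex variety is finitely presented, and its profinite completion is the \'etale fundamental group \cite[XII.5.2]{sga1}.
\end{enumerate}

\section{Setup}\label{setup}

\subsection{Connections}
In this subsection $T$ is a noetherian $\QQ$-scheme and $V\to T$ is smooth and of finite type. We denote by $\mc(V/T)$ the abelian tensor category of $T$-connections on $V$. If $T$ is the spectrum of a field, its objects are vector bundles \cite[8.8]{katz}.

\begin{lem}\label{fibrefunctor}
Suppose that $V\to T$ has connected fibres and a section $\xi$. Then $\xi^*$ is exact and faithful on $\mc(V/T)$. If $\xi^*E$ is locally free, so is $E$.
\end{lem}
\begin{proof}
Locally on $T$, choose \'etale coordinates $x_1,\ldots,x_d$ vanishing along $\xi$. Taylor's formula identifies the completion of $E$ along $\xi$ with $(\xi^*E)\llbracket x_1,\ldots,x_d\rrbracket$, functorially in $E$; the proof of \cite[8.9]{katz} is valid over any $\QQ$-algebra. Since completion is exact, so is $\xi^*$. If $\xi^*E=0$, each $E|_t$ is a vector bundle of rank zero, so $E=0$. Hence $\xi^*$ is faithful.

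Suppose that $\xi^*E$ is locally free. For an ideal $J\subset\co_T$, the horizontal map $J\ot_{\co_T}E\to E$ becomes injective under $\xi^*$, so it is injective. Thus $E$ is flat over $T$ and locally free on the fibres, hence locally free.
\end{proof}

In particular, $\xi^*$ detects isomorphisms and inclusions between subobjects. It also commutes with finite intersections and inverse images of subobjects.

A connection on a smooth variety $W$ over a field $\kappa$ of characteristic zero is \emph{regular-singular} if its pull-back to every smooth curve $C\to W_{\ov\kappa}$ extends to a logarithmic connection on the smooth completion of $C$. This can be tested on a single normal crossings compactification, so it holds over $\kappa$ if and only if it holds over a given extension of $\kappa$. It is stable under subquotients, extensions, duals and tensor products, and it holds for connections trivialized by a finite \'etale covering. See \cite[II.4]{deligne} and \cite{andre}.

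\begin{dfn}
An object $E$ of $\mc(V/T)$ is \emph{regular-singular at} $t\in T$ if $E|_t$ is regular-singular. It is \emph{regular-singular} if this holds for all $t\in T$. Such objects form the full subcategory $\mcrs(V/T)$.
\end{dfn}

Let $g:T'\to T$ be proper, and write $g$ also for $V_{T'}\to V$. If $E'\in\mc(V_{T'}/T')$, the projection formula makes $g_*E'$ an object of $\mc(V/T)$. We use the theorem on formal functions in the following form \cite[III, 4.1.7]{ega}: for an ideal $J\subset\co_T$, the kernels and the cokernels of the maps
\begin{equation}\label{ff}
g_*E'/J^ng_*E'\aro g_*(E'/J^nE')
\end{equation}
form essentially zero projective systems.

\begin{lem}\label{serre}
\begin{enumerate}[(1)]
\item The connections which are regular-singular at a given $t\in T$ are stable under subobjects, quotients, extensions and tensor products.
\item If $g:T'\to T$ is proper and $E'\in\mcrs(V_{T'}/T')$, then $g_*E'\in\mcrs(V/T)$.
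\end{enumerate}
\end{lem}
\begin{proof}
In both parts we may assume that $T$ is local and work at its closed point $t$. Let $\g p$ be the maximal ideal.

(1) Restriction to the fibre is right exact and preserves tensor products, so only subobjects $F\subset E$ need an argument. By the Artin--Rees lemma, $F\cap\g p^nE\subset\g pF$ for some $n$. Hence $F|_t$ has a finite filtration whose graded pieces are subquotients of the $\g p^iE/\g p^{i+1}E$. These are quotients of sums of copies of $E|_t$.

(2) By \eqref{ff}, $(g_*E')|_t$ is a subquotient of $g_*(E'/\g p^nE')$ for large $n$. Filtering by the powers of $\g p$, and using (1) and the left exactness of $g_*$, we reduce to the case $T=\Spec\kappa$ with $\kappa$ a field. Then $g_*E'$ has finite length as a connection.

For a finite closed subscheme $W\subset T'$, let $G_W$ be the kernel of $g_*E'\to g_*(E'|_{V\times W})$. These subconnections form a decreasing directed family, so one of them is contained in all the others. It is zero by Krull's intersection theorem. Thus $g_*E'$ embeds in some $g_*(E'|_{V\times W})$. The latter is a successive extension of direct images of regular-singular connections along the maps $V_{\kappa(w)}\to V$, $w\in W$. Over $\ov\kappa$ such a direct image is a sum of conjugates of a regular-singular connection, so it is regular-singular.
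\end{proof}

\subsection{Monodromy}
Let $E\in\mc(U/S)$. The complex space $U_k^\an$ is smooth over $S_k^\an$ and has the same underlying topological space as $U_0^\an$. By \cite[I.2.23]{deligne}, the horizontal sections of $E_k^\an$ form a local system of finite $R_k$-modules, whose tensor product with the structure sheaf is $E_k^\an$. Evaluation along $\xi$ identifies its stalk at $\xi_0$ with $\xi^*E\ot_RR_k$. In the limit, $\Ga$ acts on $\xi^*E$. We obtain an $R$-linear tensor functor
\[
\Mon:\mc(U/S)\aro\Rep_R(\Ga),
\]
which is exact and faithful by Lemma \ref{fibrefunctor}. For a finite local $R$-algebra $R'$, it commutes with inverse and direct image along $U_{R'}\to U$. This is the functor used in \cite{hds}. Theorem \ref{main} concerns its restriction to $\mcrs(U/S)$.

\subsection{Passing to a normal base}
Let $s\in S$ correspond to the prime $\g p$, and put $\La_{s,n}=R_{\g p}/\g p^nR_{\g p}$ for $n\ge1$. If $M$ is a finite $R$-module, primary decomposition shows that
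\begin{equation}\label{primary}
M\aro\bigoplus_{s\in\Ass M}M\ot_R\La_{s,n}\quad\text{is injective for large $n$.}
\end{equation}
Let $P$ be the normalization of $R/\g p$ and $K$ its fraction field. For a $P$-algebra $R'$, we write $\mc(U_P/P)_{(R')}$ for the category of connections $G\in\mc(U_P/P)$ equipped with a morphism of $P$-algebras $R'\to\End(G)$.

\begin{prp}\label{device}
Fix $s$ and $n$, and put $\La=\La_{s,n}$.
\begin{enumerate}[(1)]
\item There are a finite local $R$-subalgebra $R'\subset\La$ with $R'_{\rm red}=P$, and a $\CC$-algebra section $P\to R'$, such that $R'$ is finite over $P$ and $R'\ot_PK=\La$.
\item There is an equivalence
\[
\omega:\mc(U_{R'}/R')\aro\mc(U_P/P)_{(R')}
\]
such that $\Mon(\omega E)\simeq\Mon(E)$ as $R'[\Ga]$-modules, functorially in $E$. Moreover, $E$ is regular-singular at a point if and only if $\omega E$ is.
\end{enumerate}
\end{prp}
\begin{proof}
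(1) Choose a power series ring $Q\subset R/\g p$ over which $R/\g p$ is finite, and lift the inclusion to $Q\to R$. The image $\ov R$ of $R$ in $\La$ is a nilpotent thickening of $R/\g p$, so it is finite over $Q$. Non-zero elements of $Q$ are units in $\La$. Since $K$ is finite and separable over $\Frac Q$, the inclusion $\Frac Q\subset\La$ extends to a coefficient field $K\subset\La$. In this way $P\subset\La$. Let $R'$ be the subring generated by $\ov R$ and $P$. It is finite over $Q$, and its image in the residue field of $\La$ is $P$. Finally, $R'\ot_PK$ is an artinian local subring of $\La$ containing $\ov R$. It therefore contains the inverses of the elements of $R\smallsetminus\g p$, and equals $\La$.

(2) Let $J$ be the nilradical of $R'$. The section $P\to R'$ need not be $R$-linear, so we must distinguish $U_{R'}$ from $V=U_P\ot_PR'$. Both are smooth $R'$-schemes reducing to $U_P$ modulo $J$. On affine open subsets there are thus isomorphisms from $V$ to $U_{R'}$ lifting the identity. Let $\varphi$ and $\psi$ be two of them, let $x$ be a system of \'etale coordinates on $U_{R'}$, and let $E\in\mc(U_{R'}/R')$. The finite sum
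\[
\varphi^*e\longmapsto\sum_\alpha\frac{(\varphi^*x-\psi^*x)^\alpha}{\alpha!}\,\psi^*\bigl(\nabla(\partial_x)^\alpha e\bigr)
\]
defines a horizontal isomorphism $\varphi^*E\to\psi^*E$. These isomorphisms are independent of $x$ and satisfy the cocycle condition; this is the description of connections in characteristic zero as crystals \cite[\S2]{bo}. Gluing gives an equivalence $\mc(U_{R'}/R')\simeq\mc(V/R')$. It does not change $E/JE$. The gluing maps send $\varphi^*e$ to $\psi^*e$ whenever $e$ is a horizontal analytic section of a truncation of $E$, so it does not change the local systems on $U_0^\an$ either.

Direct image along the finite map $V\to U_P$ identifies $\mc(V/R')$ with $\mc(U_P/P)_{(R')}$, and $\omega$ is the composite. The graded pieces of the finite filtration $J^i\omega E$ are quotients of sums of copies of $\omega E/J\omega E=E/JE$. The last assertion now follows from Lemma \ref{serre}(1).
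\end{proof}

\section{Fundamental groups of the fibres}\label{cosp}

\subsection{The topological construction}\label{models}
Until Definition \ref{defcs}, we suppose that $R$ is a normal domain.

A \emph{model} of $(U,\xi)$ consists of a finitely generated normal $\CC$-subalgebra $A\subset R$ and a smooth separated morphism of finite type $\cu\to T=\Spec A$, with geometrically connected fibres and a section $\xi$, which gives back $(U,\xi)$ over $R$. Models exist, any two become isomorphic over a larger $A$, and any connection on $U$ descends to some model \cite[IV, \S8 and 9.7.7]{ega}. Let $o\in T$ be the image of the closed point of $S$, so that $\cu_o=U_0$. As $R$ is complete, the inclusion of $A$ extends to a local homomorphism
\begin{equation}\label{anal}
\co^\an_{T,o}\aro\wh\co_{T,o}\aro R.
\end{equation}
Choose $a\in A\smallsetminus\{0\}$ such that $T^\circ=\Spec A[1/a]$ is smooth and $\cu^\an$ is a topological fibre bundle over it \cite[5.1]{verdier}. We are free to shrink $T^\circ$. For an open subset $B\subset T^\an$, put $B^\circ=B\cap T^\circ$, and let $\cu_B$ be the inverse image of $B$ in $\cu^\an$. Since $T$ is normal, $B^\circ$ is connected whenever $B$ is.

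There is a countable algebraically closed subfield $\kk\subset\CC$ such that $A=A_\kk\ot_\kk\CC$ and such that $\cu$, $\xi$ and $a$ are defined over $A_\kk$. A point $z\in T^\an$ is \emph{$\kk$-generic} if evaluation at $z$ is injective on $A_\kk$. Such a point lies in $T^\circ$. By Baire's theorem, an irreducible locally closed analytic subset of $T^\an$ contains a $\kk$-generic point as soon as no non-zero element of $A$ vanishes identically on it.

A \emph{box} is an open subset of $\cu^\an$ isomorphic over $T^\an$ to $\Delta\times B$, where $\Delta$ is a polydisk. Boxes cover $\cu^\an$. A continuous map from a compact polyhedron to a fibre $\cu_z^\an$ extends to a continuous family of maps into the nearby fibres, and the family may be prescribed on a subpolyhedron. To see this, triangulate so that each simplex lands in a box, and extend the $\Delta$-coordinate one simplex at a time by Tietze's theorem. Applying this to loops and homotopies, we find that the groups $\pi_1(\cu_z^\an,\xi(z))$ are the stalks of a sheaf of groups $\cp$ on $T^\an$, whose sections are locally represented by continuous families of loops. This sheaf is locally constant on $T^\circ$.

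The stalk $\cp_o=\Ga$ is finitely presented. Its identity map therefore extends to a morphism from the constant sheaf $\Ga$ to $\cp$ over a connected open neighbourhood $B$ of $o$, and the germ of this morphism is unique. We obtain homomorphisms
\[
c_z:\Ga\aro\pi_1(\cu_z^\an,\xi(z)),\qquad z\in B.
\]
For $z\in B^\circ$, they are carried into one another by parallel transport along paths in $B^\circ$. So, up to an isomorphism of the target, they define a single homomorphism
\[
c:\Ga\aro\Pi,
\]
and \emph{the action of $\pi_1(B^\circ,z)$ on $\Pi$ fixes every element of $c(\Ga)$.}

Shrinking $B$ or $T^\circ$ does not change $c$. Neither does enlarging $A$: the resulting map of varieties is dominant, so it sends a general point near the new origin into $B^\circ$. Finally, a path between the base points of two sections extends to the nearby fibres, so $c$ is independent of $\xi$ up to isomorphism.

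\begin{dfn}\label{defcs}
Let $R$ be any base ring, and let $s\in S$ correspond to $\g p$. We denote by $c_s:\Ga\to\Pi_s$ the homomorphism $c$ attached to $U_P$, where $P$ is the normalization of $R/\g p$.
\end{dfn}

\subsection{The algebraic construction}
The following fact is known; see also \cite[\S2.5]{hhw}.

\begin{lem}\label{aspherical}
Let $D\supset\QQ$ be a normal domain whose fraction field $F$ is algebraically closed, and let $V$ be a smooth $D$-scheme of finite presentation. Then restriction is an equivalence between the finite \'etale coverings of $V$ and those of $V_F$.
\end{lem}
\begin{proof}
The local rings of $D$ are strictly Henselian. In characteristic zero a smooth morphism is locally $1$-aspherical \cite[XV.2.1]{sga4}. Here this means that, for every strict localization $V'$ of $V$, the scheme $V'_F$ is connected and simply connected. Hence direct image along $V_F\to V$ preserves finite locally constant sheaves, and on these it is quasi-inverse to restriction.
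\end{proof}

Let $s\in S$ correspond to $\g p$, and let $R_s^+$ be the integral closure of $R/\g p$ in an algebraic closure of its fraction field. It is a local ring with residue field $\CC$. Its spectrum is simply connected, so we may use $\xi$ as a base point without ambiguity. The \emph{cospecialization map} is the composite
\begin{equation}\label{cospmap}
\pet(U_0)\aro\pet(U_{R_s^+})\stackrel\sim\longleftarrow\pet(U_{\ov s}).
\end{equation}
If $R'$ is a finite local $R$-algebra, the cospecialization map of $U_{R'}$ at a point above $s$ is again \eqref{cospmap}, because the ring $R_s^+$ is the same.

\begin{prp}\label{compare}
The profinite completion $\wh c_s$ of $c_s$ is isomorphic to \eqref{cospmap}.
\end{prp}
\begin{proof}
We may assume that $R$ is a normal domain and that $s$ is the generic point. Write $R^+=R_s^+$ and use the notation of Section \ref{models}. Let $A_\kk^+\subset A^+$ be the integral closures of $A_\kk$ and $A$ in $R^+$. Then $\Spec A^+$ is a limit of normal varieties $T'$, finite over $T$. Let $o'\in T'$ be the image of the closed point of $\Spec R^+$, and let $B'$ be the connected component containing $o'$ of the inverse image of $B$. The map $B'\to B$ is open and closed, hence surjective. Fix a $\kk$-generic point $z\in B$. A filtered projective limit of non-empty finite sets is non-empty, so $z$ lifts to a $\CC$-point $z^+$ of $\Spec A^+$ whose image in each $T'$ lies in $B'$. This gives homomorphisms
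\[
\wh\Pi=\pet(\cu_z)\stackrel u\aro\pet(\cu_{A^+})\stackrel v\longleftarrow\pet(U_{R^+}).
\]

The map $z^+:A^+\to\CC$ is injective on $A_\kk$, hence on its integral extension $A_\kk^+$. So $\CC$, $A^+$ and $R^+$ are all normal domains with algebraically closed fraction fields, and all contain $A_\kk^+$. In characteristic zero, $\pet$ is invariant under extension of algebraically closed ground fields \cite[XIII.4.6]{sga1}. By Lemma \ref{aspherical}, each of the three groups therefore maps isomorphically to the fundamental group of the family over $A_\kk^+$. Thus $u$ and $v$ are isomorphisms.

It remains to show that $u\circ\wh c_z$ is the map induced by $U_0\to\cu_{A^+}$. A finite \'etale covering of $\cu_{A^+}$ comes from a covering $V$ of some $\cu_{T'}$, and we may assume that $\xi^*V=T'\times\Sigma$ for a finite set $\Sigma$. Let $\gamma\in\Ga$, and let $b'\in B'$ lie above $b\in B$. The monodromy of $V_{b'}$ along $c_b(\gamma)$ is a permutation of $\Sigma$ which is locally constant in $b'$. It is therefore the same at $o'$ and at the image of $z^+$, as required.
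\end{proof}

\subsection{Monodromy in the nearby fibres}

\begin{lem}\label{holomorphic}
In the setting of Section \ref{models}, let $\ce\in\mc(\cu/T)$, $\cm=\xi^*\ce$ and $\gamma\in\Ga$. There is an automorphism $\mu_\gamma$ of $\cm^\an$ over a neighbourhood of $o$ with the following two properties. Its fibre at $z$ is the monodromy of $\ce|_z$ along $c_z(\gamma)$. Its base change along \eqref{anal} is the action of $\gamma$ on $\Mon(\ce_R)$.
\end{lem}
\begin{proof}
By \cite[I.2.23]{deligne}, on a small box $\ce^\an$ is the inverse image of a coherent sheaf on the base, with the trivial relative connection. Cover a loop representing $\gamma$ by a finite chain of such boxes. The composite of the transition isomorphisms is an automorphism $\mu_\gamma$ of $\cm^\an$ near $o$. This construction commutes with base change to a nearby point $z$, and with base change to $S_k^\an$ for every $k$.
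\end{proof}

\begin{cor}\label{kernel}
For every base ring $R$, every $E\in\mc(U/S)$ and every $s\in S$, the group $\Ker c_s$ acts trivially on $\Mon(E)_s$.
\end{cor}
\begin{proof}
Suppose first that $R$ is a normal domain and $s$ is generic. Descend $E$ to a model, and arrange that $\cm[1/a]$ is free. If $\gamma\in\Ker c$, all fibres of $\mu_\gamma-1$ at points of $T^\circ$ near $o$ vanish. By R\"uckert's Nullstellensatz, the germ of $\mu_\gamma-1$ at $o$ is killed by a power of $a$. Hence $\gamma$ acts trivially on $\Mon(E)[1/a]$.

In general, apply this to the connection $\omega(E_{R'})$ of Proposition \ref{device}. We find that $\Ker c_s$ acts trivially on $\Mon(E)\ot_R\La_{s,n}$ for every $n$, and we conclude by Krull's intersection theorem.
\end{proof}

\section{Algebraizing subrepresentations and arrows}\label{subs}

The goal of this section is the following result.

\begin{thm}\label{subthm}
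Let $E\in\mc(U/S)$, and let $N$ be a subrepresentation of $M=\Mon(E)$. Suppose that, for each $s\in\Ass(M/N)$, the map $\wh c_s$ is surjective and $E$ is regular-singular at $s$. Then $N=\Mon(F)$ for a unique subconnection $F\subset E$.
\end{thm}

Uniqueness follows from Lemma \ref{fibrefunctor}. Before proving existence we record a consequence.

\begin{cor}\label{full}
Let $E,E'\in\mc(U/S)$ have monodromy $M$ and $M'$. Suppose that, for each $s\in\Ass M'$, the map $\wh c_s$ is surjective and both connections are regular-singular at $s$. Then $\Hom(E,E')\to\Hom_{R[\Ga]}(M,M')$ is bijective.
\end{cor}
\begin{proof}
We know that the map is injective. The graph $N\subset M\oplus M'$ of an arrow $M\to M'$ has quotient $M'$, so $N=\Mon(F)$ for some $F\subset E\oplus E'$. The projection $F\to E$ is an isomorphism by Lemma \ref{fibrefunctor}. Thus $F$ is the graph of the required arrow.
\end{proof}

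\subsection{The case of a normal base}

\begin{prp}\label{subnormal}
Theorem \ref{subthm} holds if $R$ is a normal domain and $M/N$ is torsion-free.
\end{prp}
\begin{proof}
We may assume that $N\ne M$. Then $\wh c$ is surjective and $E_K$ is regular-singular, where $K=\Frac R$. Choose a model over which $E$ descends to $\ce$, and such that $N$ is generated by the images of elements $n_1,\ldots,n_m$ of $\cm=\xi^*\ce$. Let $\cn\subset\cm$ be the $A$-module which they generate. We choose $a$ so that $\cm[1/a]$ and $(\cm/\cn)[1/a]$ are free, and $\kk$ so that $\ce$ and the $n_i$ are defined over $A_\kk$.

\emph{Step 1: finding a complex point.} The kernel $\g q$ of \eqref{anal} is a prime ideal. It defines an irreducible analytic germ $(Z,o)$ in $T^\an$, and
\[
A\subset\co_{Z,o}=\co_{T,o}^\an/\g q\subset R.
\]
Let $\gamma$ run through a finite set of generators of $\Ga$ which is closed under inversion. Consider the class of $\mu_\gamma(n_i)$ in the free module $(\cm/\cn)\ot_A\co_{Z,o}[1/a]$. Its image in $(M/N)[1/a]$ is zero, by Lemma \ref{holomorphic} and the stability of $N$. Since $\co_{Z,o}\subset R$, the class itself is zero.

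We can therefore choose an irreducible representative $Z\subset B$ of the germ such that, for every $z\in Z\cap T^\circ$, the subspace $\cn(z)$ of the fibre $\cm(z)$ is stable under $c_z(\Ga)$. No non-zero element of $A$ vanishes identically on $Z$, so we may take $z$ to be $\kk$-generic.

\emph{Step 2: returning to the generic fibre.} Put $L=\Frac A_\kk$. We have a variety $\cu_L$ over $L$, with a rational point $\xi$, a connection $\ce_L$ and a subspace $\cn_L\subset\xi^*\ce_L$. Extension of scalars along $L\subset K$ gives $(U_K,E_K,N_K)$. Extension of scalars along the embedding $L\to\CC$ defined by $z$ gives $(\cu_z,\ce|_z,\cn(z))$. In particular $\ce_L$, and hence $\ce|_z$, is regular-singular.

By Lemma \ref{groups}(1) below, $\cn(z)$ is stable under the whole fundamental group of $\cu_z^\an$. By Deligne's theorem \cite[II.5.9]{deligne}, it is the fibre at $\xi(z)$ of an algebraic subconnection of $\ce|_z$. This subconnection is unique, so it is invariant under $\Aut(\CC/L)$. The fixed field of that group is $L$, so the subconnection comes from one of $\ce_L$. Extending scalars to $K$, we obtain $F_K\subset E_K$ with $\xi^*F_K=N_K$.

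Let $F\subset E$ be the subconnection formed by the sections whose image in $E_K$ lies in $F_K$. Then $E/F$ has no $R$-torsion, so neither has $M/\xi^*F$, because $\xi^*$ is exact. Hence $\xi^*F$ and $N$ are both equal to the inverse image of $N_K$ in $M$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{subthm}]
By \eqref{primary}, for large $n$ the module $N$ is the intersection of the kernels of the maps $M\to(M/N)\ot_R\La_{s,n}$, with $s\in\Ass(M/N)$. It is enough to treat one of these kernels. Fix $s$, and let $P$, $R'$, $\La$ and $\omega$ be as in Proposition \ref{device}. Put
\[
M'=M\ot_RR',\qquad N'=\Ker\bigl(M'\aro(M/N)\ot_R\La\bigr).
\]
Then $M'/N'$ is torsion-free over $P$, and $\omega(E_{R'})$ is regular-singular at the generic point of $\Spec P$. By Proposition \ref{subnormal}, $N'$ is the monodromy of a subconnection of $\omega(E_{R'})$. This subconnection is stable under $R'$ because $N'$ is. It therefore corresponds to a subconnection $F'\subset E_{R'}$ with $\Mon(F')=N'$. Regard $F'$ and $E_{R'}$ as connections on $U$ by direct image. The inverse image of $F'$ under $E\to E_{R'}$ has as monodromy the inverse image of $N'$ in $M$, which is the kernel in question.
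\end{proof}

\subsection{Representations of finitely generated groups}
The next lemma, used above, is Malcev's argument for residual finiteness; compare \cite{groth}.

\begin{lem}\label{groups}
Let $c:\Ga\to\Pi$ be a homomorphism of finitely generated groups such that $\wh c$ is surjective. Let $\rho$ be a representation of $\Pi$ on a finite module $M$ over a noetherian ring $D$.
\begin{enumerate}[(1)]
\item Every $\Ga$-stable submodule $N\subset M$ is $\Pi$-stable.
\item If $\beta\in\Aut(\Pi)$ satisfies $\beta\circ c=c$, then $\rho\circ\beta=\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose finitely many generators $m_i$ of $M$, including generators of $N$. There is a finitely generated subring $D_0\subset D$ such that $M_0=\sum D_0m_i$ is $\Pi$-stable. For a maximal ideal $\g m$ of $D_0$, the modules $M_0/\g m^nM_0$ are finite sets. By hypothesis, $\Ga$ surjects onto every finite quotient of $\Pi$.

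(1) The module $N_0=N\cap M_0$ is $\Ga$-stable, so each $N_0+\g m^nM_0$ is $\Pi$-stable. The intersection of these modules over all $\g m$ and $n$ is $N_0$, which generates $N$.

(2) The pair $(\rho,\rho\circ\beta)$ maps $\Pi$ to the finite group $\Aut(M_0/\g m^nM_0)^2$. The image of $\Ga$ lies in the diagonal, so that of $\Pi$ does too. Now use $\bigcap_{\g m,n}\g m^nM_0=0$.
\end{proof}

In the next section we also need the following theorem.

\begin{thm}[{Grothendieck \cite[Th\'eor\`eme 1.2]{groth}}]\label{grothendieck}
Let $c:\Ga\to\Pi$ be a homomorphism of finitely generated groups such that $\wh c$ is bijective. For every commutative ring $D$, restriction along $c$ is an equivalence between the representations of $\Pi$ and those of $\Ga$ on finitely presented $D$-modules.\qed
\end{thm}

\section{Constructing connections with given monodromy}\label{objects}

We now prove:

\begin{thm}\label{objthm}
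Suppose that $\wh c_s$ is surjective for every $s\in S$, and let $M\in\Rep_R(\Ga)$. Suppose that each $s\in\Ass M$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $\wh c_s$ is bijective;
\item $c_s$ is surjective and $\Ker c_s$ acts trivially on $M_s$.
\end{enumerate}
Then $M\simeq\Mon(E)$ for some $E\in\mcrs(U/S)$.
\end{thm}

In Sections \ref{tube} and \ref{normalobj}, $R$ is a normal domain and we use the notation of Section \ref{models}. We suppose there that $\wh c$ is surjective and that $\rho$ is a representation of $\Pi$ on a finite $R$-module $M$. The group $\Ga$ acts on $M$ through $c$.

\subsection{Spreading out the local system}\label{tube}

\begin{lem}\label{spread}
There is a local system of $R$-modules $\MM$ on $\cu_B$ whose restriction to $U_0^\an$ has monodromy $\rho\circ c$.
\end{lem}
\begin{proof}
The fibre bundle $\cu_{B^\circ}\to B^\circ$ has the section $\xi$, so its fundamental group is $\Pi\rtimes\pi_1(B^\circ)$. The second factor fixes every element of $c(\Ga)$. By Lemma \ref{groups}(2), $\rho$ extends to the semidirect product, with $\pi_1(B^\circ)$ acting trivially. We obtain a local system $\MM^\circ$ on $\cu_{B^\circ}$ such that $\xi^*\MM^\circ$ is constant.

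Fix $b\in B$. Call a point of $\cu_b^\an$ \emph{unramified} if it lies on a continuous section $\sigma$, defined on a neighbourhood $B_1$ of $b$, such that $\sigma^*\MM^\circ$ is constant on $B_1^\circ$. Suppose that a box $\Delta\times B_1$ contains such a point. After shrinking $B_1$, the section $\sigma$ is a homotopy equivalence from $B_1^\circ$ to $\Delta\times B_1^\circ$. So $\MM^\circ$ is constant on $\Delta\times B_1^\circ$, and all points of $\Delta\times\{b\}$ are unramified. The unramified points thus form an open and closed subset of the connected space $\cu_b^\an$. This subset contains $\xi(b)$, so it is everything.

It follows that $\cu_B$ is covered by boxes $\Delta\times B_1$ such that $\MM^\circ$ is constant on $\Delta\times B_1^\circ$. By normality, every non-empty connected open subset of $\cu_B$ meets $\cu_{B^\circ}$ in a non-empty connected set. Hence the direct image $\MM$ of $\MM^\circ$ on $\cu_B$ is a local system. For the same reason $\xi^*\MM$ is constant on $B$, with value $M$. For $\gamma\in\Ga$, the monodromy of $\MM$ along $c_b(\gamma)$ is then an automorphism of $M$ which is locally constant in $b\in B$. It equals $\rho(c(\gamma))$ on $B^\circ$, and therefore also at $b=o$.
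\end{proof}

\subsection{The case of a normal base}\label{normalobj}

\begin{prp}\label{objnormal}
If $M$ is torsion-free, there are $E\in\mcrs(U/S)$ and an injective map of $R[\Ga]$-modules $M\to\Mon(E)$.
\end{prp}
\begin{proof}
Let $g:T'\to T$ be a resolution of singularities. The variety $\cu'=\cu\times_TT'$ is smooth over $\CC$. By the theorems of Nagata and Hironaka, $\cu'=X\smallsetminus D$, where $X$ is smooth over $\CC$ and proper over $T'$, and $D$ is a normal crossings divisor. We require nothing of the fibres of $X\to T'$. Put
\[
S'=T'\times_TS,\qquad U'=U\times_SS',\qquad X_R=X\times_TS,\qquad X_k=X\times_TS_k.
\]
Then $X_R$ is proper over $S'$ and over $S$, and it contains $U'$ as an open subscheme. The proper map $S'\to S$ is an isomorphism over the generic point of $S$, because $A\subset R$. We denote all base changes of $g$ by the same letter.

Let $\Om^\bullet$ be the quotient of $\Om_X^\bullet(\log D)$ by the ideal generated by the $1$-forms coming from $T'$. Its terms are coherent, its differential is $\co_{T'}$-linear, and its restriction to $\cu'$ is $\Om^\bullet_{\cu'/T'}$. It can therefore be base changed to $X_R$ and $X_k$, where we keep the same notation.

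\emph{Step 1: the truncations.} Let $\MM$ be given by Lemma \ref{spread}, and put $\MM_k=\MM\ot_RR_k$. Let $X_B\subset X^\an$ be the inverse image of $B$. Then $g^{-1}\MM_k$ is a local system of finite dimensional complex vector spaces on $X_B\smallsetminus D$. Let $\cv_k$ be its Deligne extension to $X_B$, that is, the vector bundle with logarithmic connection whose residues have eigenvalues with real part in $[0,1)$. Deligne's extension is an exact $\CC$-linear functor \cite[II.5.4]{deligne}. Hence $R_k$ acts on $\cv_k$ by horizontal maps, and $\cv_{k+1}\ot_RR_k=\cv_k$.

Regard $\cv_k$ as a coherent sheaf on $X_B\times S_k^\an$. This space contains $X_k^\an$ as the closed subspace defined by the functions $f\ot1-1\ot f$, with $f\in A$. Let $\cg_k$ be the restriction of $\cv_k$ to $X_k^\an$. The map $\cv_k\to\cv_k\ot\Om^1$ induced by the connection is linear over both $A$ and $R_k$. It therefore descends to an integrable connection
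\[
\nabla_k:\cg_k\aro\cg_k\ot\Om^1,
\]
and $(\cg_{k+1},\nabla_{k+1})$ restricts to $(\cg_k,\nabla_k)$. By construction
\begin{equation}\label{interior}
\cg_k|_{(U'_k)^\an}=\co_{(U'_k)^\an}\ot_{R_k}g^{-1}\bigl(\MM_k|_{U_0^\an}\bigr),\qquad\nabla_k=d\ot1.
\end{equation}

\emph{Step 2: algebraization.} By GAGA \cite[XII.4.4]{sga1} and the existence theorem \cite[III, 5.1.4]{ega}, the $\cg_k$ come from a coherent sheaf $\cg$ on $X_R$. The connections algebraize too. Indeed, a map $\cg\to\cg\ot\Om^1$ satisfying the Leibniz rule is the same as an $\co$-linear section of the projection $\cg\oplus(\cg\ot\Om^1)\to\cg$, where the source has the module structure
\[
f\cdot(e,\alpha)=(fe,\,f\alpha+e\ot df).
\]
This module is coherent, and its formation commutes with truncation and analytification. So the $\nabla_k$ come from a connection $\nabla:\cg\to\cg\ot\Om^1$. Its curvature is an $\co$-linear map $\cg\to\cg\ot\Om^2$ which vanishes on every $X_k$. As $X_R$ is proper over $S$, the curvature is zero. Let $E'\in\mc(U'/S')$ be the restriction of $(\cg,\nabla)$.

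The connection $E'$ is regular-singular. To see this, let $C$ be a smooth curve mapping to a geometric fibre of $U'\to S'$, and let $\ov C$ be its smooth completion. By properness, the map extends to a map $h$ from $\ov C$ to the corresponding fibre of $X_R\to S'$. Logarithmic forms on $(X,D)$ pull back to forms on $\ov C$ with logarithmic poles along $\ov C\smallsetminus C$, and forms coming from $T'$ pull back to zero. Thus $h^*\cg$, taken modulo torsion, is a logarithmic extension of the pull-back of $E'$.

\emph{Step 3: direct image.} Put $E=g_*E'$, which is regular-singular by Lemma \ref{serre}(2). Put also $E^{(k)}=g_*(E'/\g r^{k+1}E')$. By \eqref{ff} and the exactness of $\Mon$,
\[
\Mon(E)=\varprojlim_k\Mon(E^{(k)}).
\]
Proper direct image commutes with analytification \cite[XII.4.2]{sga1}. Hence \eqref{interior} gives a map from $\MM_k|_{U_0^\an}$ to the sheaf of horizontal sections of $(E^{(k)})^\an$. Taking stalks at $\xi_0$ and passing to the limit, we get a map of $R[\Ga]$-modules $M\to\Mon(E)$.

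Let $m$ be in its kernel. Restricting \eqref{interior} to the section $\xi$, we see that the section $1\ot m$ of $\co_{S'}\ot_RM$ vanishes on every $S'_k$. By the theorem on formal functions it vanishes on $S'$. Since $S'\to S$ is an isomorphism over the generic point, $m$ is a torsion element. So $m=0$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{objthm}]
Take $n$ as in \eqref{primary}. For $s\in\Ass M$, let $P$, $R'$, $\La$ and $\omega$ be as in Proposition \ref{device}, and let $M'$ be the image of $M\ot_RR'$ in $M\ot_R\La$. Then $M$ embeds in the direct sum of these modules $M'$. By Theorem \ref{subthm} and Lemma \ref{serre}(1), it is enough to realize each $M'$ as the monodromy of an object of $\mcrs(U/S)$.

The $P$-module $M'$ is finite and torsion-free. The action of $\Ga$ on it comes from a $P$-linear action of $\Pi_s$. In case (a) this is Theorem \ref{grothendieck}. In case (b) it holds because $M\ot_R\La$ is a quotient of $M_s$. By Proposition \ref{objnormal}, $M'$ embeds in the monodromy of an object of $\mcrs(U_P/P)$.

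Every cospecialization map of $U_P$ is one of $U$, and so is surjective. We may thus apply Theorem \ref{subthm} and Corollary \ref{full} over $P$. The first gives $G\in\mcrs(U_P/P)$ with $\Mon(G)=M'$. The second lifts the action of $R'$ on $M'$ to $G$. Therefore $G\simeq\omega E'$ for some $E'\in\mcrs(U_{R'}/R')$ with monodromy $M'$. The direct image of $E'$ on $U$ is regular-singular by Lemma \ref{serre}(2), and its monodromy is the $R[\Ga]$-module $M'$.
\end{proof}

\section{The relative Riemann--Hilbert correspondence}\label{corr}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{main}]
(1) If every $\wh c_s$ is surjective, then $\Mon$ is fully faithful on $\mcrs(U/S)$ by Corollary \ref{full}. Its essential image is stable under subobjects and quotients by Theorem \ref{subthm} and Lemma \ref{serre}(1).

Suppose that some $\wh c_s$ is not surjective. By Proposition \ref{compare}, there is a connected finite \'etale covering of $U_{R_s^+}$ whose restriction to $U_0$ is disconnected. It descends to a covering $V\to U_P$, where $P\subset R_s^+$ is finite over $R$. The generic fibre of $V\to\Spec P$ is geometrically connected, by Lemma \ref{aspherical}. Let $E$ be the direct image of $(\co_V,d)$ on $U$. It is regular-singular by Lemma \ref{serre}(2), since the direct image on $U_P$ is trivialized by a finite \'etale covering. The horizontal sections of $E$ form a $P$-submodule of $\Frac P$. On the other hand, $\Mon(E)^\Ga=P^{\pi_0(V_0)}$ has rank at least two over $P$. So the $P$-linear map $\Hom(\co_U,E)\to\Mon(E)^\Ga$ is not surjective, and $\Mon$ is not full.

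(2) If every $\wh c_s$ is bijective, then $\Mon$ is an equivalence by (1) and Theorem \ref{objthm}.

Conversely, suppose that $\Mon$ is an equivalence. By (1), every $\wh c_s$ is surjective. Let $\Sigma$ be a finite $\Ga$-set. The algebra $R^\Sigma$ in $\Rep_R(\Ga)$ corresponds to a commutative algebra $E$ in $\mcrs(U/S)$, which is locally free by Lemma \ref{fibrefunctor}. The trace form defines a horizontal map $E\to E^\vee$. This map is an isomorphism along $\xi$, hence everywhere. So $V=\Spec E$ is a finite \'etale covering of $U$. Derivations extend uniquely to \'etale algebras, so the connection on $E$ is the canonical one. It follows that $V_0$ is the covering of $U_0$ defined by $\Sigma$. Thus every finite \'etale covering of $U_0$ extends to $U$, and $\pet(U_0)\to\pet(U)$ is injective. This map factors through $\pet(U_{R_s^+})$, so $\wh c_s$ is injective for every $s$.

(3) The condition is necessary by Corollary \ref{kernel} and sufficient by Theorem \ref{objthm}.
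\end{proof}

\begin{cor}\label{generic}
Suppose that every $\wh c_s$ is bijective, or that every $c_s$ is surjective. If $E\in\mc(U/S)$ is regular-singular at each point of $\Ass(\xi^*E)$, then $E$ is regular-singular.
\end{cor}
\begin{proof}
By Corollary \ref{kernel} and Theorem \ref{objthm}, there is an isomorphism $\Mon(E)\simeq\Mon(E')$ with $E'\in\mcrs(U/S)$. By Corollary \ref{full} it comes from an arrow $E\to E'$, which is an isomorphism by Lemma \ref{fibrefunctor}.
\end{proof}

\subsection{Compactifications which are good in low codimension}
Let $d$ be the relative dimension of $U$.

\begin{prp}\label{codim}
Let $U$ be open in a proper $S$-scheme $X$, and let $Z\subset X$ be closed. Suppose that $X\smallsetminus Z$ is smooth over $S$ and that $U\smallsetminus Z$ is the complement in it of a relative normal crossings divisor.
\begin{enumerate}[(1)]
\item If $Z$ is empty, every $c_s$ is bijective.
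\item If $X$ is projective and $\dim Z_0\le d-2$, every $c_s$ is surjective.
\item If $X$ is projective and $\dim Z_0\le d-3$, every $c_s$ is bijective.
\end{enumerate}
\end{prp}
\begin{proof}
The hypotheses are preserved by finite local base change. We may therefore assume that $R$ is a normal domain and that $s$ is generic.

(1) Choose a model over which the good compactification is defined, and a resolution $T'\to T$. By Ehresmann's theorem for relative normal crossings pairs, $\cu_{T'}^\an$ is a topological fibre bundle over $(T')^\an$. Hence $c_z$ is bijective for all $z$ in the image of a small neighbourhood of a point above $o$. This image meets $B^\circ$.

(2) and (3). Put $e=1$ in case (2) and $e=2$ in case (3). By (1) we may assume that $Z$ is not empty, so that $0\le\dim Z_0<d-e$. Embed $X$ in $\PP^m_R$, and choose a model with $\cu$ locally closed in $\PP^m_T$. Let $\mathrm{Gr}$ be the Grassmannian of linear subspaces of codimension $d-e$ in $\PP^m_\CC$.

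Let $W\subset\PP^m_\CC$ be smooth, connected and locally closed, of dimension $d$. Call $H\in\mathrm{Gr}$ \emph{suitable} for $W$ if $W\cap H$ is non-empty and connected, and $\pi_1(W\cap H)\to\pi_1(W)$ is surjective (when $e=1$) or bijective (when $e=2$). By the Lefschetz theorem for quasi-projective varieties \cite[II.1.1--1.2]{gm}, a general $H$ is suitable.

Over a dense Zariski open subset $O$ of $T^\circ\times\mathrm{Gr}$, the spaces $\cu_z\cap H$ form a topological fibre bundle \cite[5.1]{verdier}. As $O$ is connected, $H$ is suitable for $\cu_z$ whenever $(z,H)\in O$. Choose $H$ in the projection of $O$ which is suitable for $U_0$, disjoint from $Z_0$, and transverse to $X_0\smallsetminus Z_0$ and to the strata of the divisor. By properness, $X\cap H$ is disjoint from $Z$ and is a good compactification of $U\cap H$. Its special fibre is connected, so all its fibres are.

Take $\xi$ to lie in $U\cap H$, enlarging the model if necessary. For a general $z$ near $o$, we get a commutative square
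\[
\begin{CD}
\pi_1(U_0\cap H)@>>>\pi_1(\cu_z\cap H)\\
@VVV @VVV\\
\Ga@>{c_z}>>\Pi .
\end{CD}
\]
The top arrow is bijective by (1). The vertical arrows are surjective if $e=1$ and bijective if $e=2$.
\end{proof}

We can now compare our notion of regularity with that of Hai and dos Santos.

\begin{cor}\label{logmodels}
Let $U=X\smallsetminus Y$, where $X$ is smooth and proper over $S$ with connected fibres, and $Y$ is a relative normal crossings divisor which is a sum of $S$-smooth divisors with connected special fibres. For $E\in\mc(U/S)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $E$ extends to a coherent logarithmic connection on $(X,Y)$.
\item $E$ is regular-singular.
\item $E$ is regular-singular at each point of $\Ass(\xi^*E)$.
\end{enumerate}
\end{cor}
\begin{proof}
Pulling a logarithmic model back to curves shows that (i) implies (ii). By Proposition \ref{codim}(1) and Corollary \ref{generic}, (ii) and (iii) are equivalent. Assume (ii). By \cite[Corollary 6.15]{hds}, every object of $\Rep_R(\Ga)$ is the monodromy of a connection satisfying (i). So there is such a connection $E'$ with $\Mon(E')\simeq\Mon(E)$, and $E'\simeq E$ by Theorem \ref{main}(1).
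\end{proof}

\section{Applications to differential Galois groups, and examples}\label{apps}

From now on $R=\CC\llbracket t\rrbracket$. The cospecialization at the closed point is the identity, so only the map $c:\Ga\to\Pi$ at the generic point matters.

\subsection{Differential Galois groups}
Let $E$ be a vector bundle with connection on $U/S$. Let $\langle E\rangle_\ot$ be the full subcategory of $\mc(U/S)$ formed by the subquotients of finite sums of tensor products of copies of $E$ and $E^\vee$. The \emph{full differential Galois group} $\mathrm{Gal}'(E)$ is the flat affine $R$-group scheme attached to $(\langle E\rangle_\ot,\xi^*)$ by Tannakian duality \cite[Section 7]{dhds}. The same construction attaches a group scheme $\mathrm{Gal}'(M)$ to a representation $M$ of $\Ga$ on a finite free module. The following form of Schlesinger's theorem is proved in \cite[\S7.1]{hds} in the presence of a good compactification.

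\begin{cor}\label{schlesinger}
Suppose that $\wh c$ is surjective. For every regular-singular vector bundle $E$ on $U/S$, we have $\mathrm{Gal}'(E)\simeq\mathrm{Gal}'(\Mon(E))$.
\end{cor}
\begin{proof}
By Lemma \ref{serre}(1), $\langle E\rangle_\ot$ is contained in $\mcrs(U/S)$. By Theorem \ref{main}(1), $\Mon$ induces a tensor equivalence $\langle E\rangle_\ot\simeq\langle\Mon(E)\rangle_\ot$, and it is compatible with the fibre functors.
\end{proof}

\subsection{Some degenerating families}
The first two examples show that the bounds in Proposition \ref{codim} are optimal. In the last two, the correspondence holds although no good compactification exists. All four have an evident model over $A=\CC[t]$.

\begin{ex}[Two points collide]
Let $U=\af^1_R\smallsetminus\{x(x-t)=0\}$. The compactification $\PP^1_R$ is good away from one closed point, so $\dim Z_0=d-1$. Here $\Ga=\ZZ$ and $\Pi$ is free of rank two, so $\wh c$ is not surjective. Accordingly, the regular-singular equation
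\[
y'=\frac12\Bigl(\frac1{x-t}-\frac1x\Bigr)y
\]
has trivial monodromy without being trivial: its solution $\sqrt{1-t/x}$ is a regular function on every $U_k$, but not on $U$. The conclusion of Corollary \ref{generic} fails as well, since $d+dx/(x(x-t))$ is regular-singular at the generic point only.
\end{ex}

\begin{ex}[A conic acquires a node]
Let $U=\af^2_R\smallsetminus\{xy=t\}$. The compactification $\PP^2_R$ is good away from one closed point, so $\dim Z_0=d-2$ and $c$ is surjective. The group $\Ga$ is free abelian on the loops $\gamma_1$ and $\gamma_2$ around the axes. Hence $\Pi$ is abelian. It is therefore the first homology group of the complement of an irreducible affine plane curve, namely $\ZZ$. Computing winding numbers of the equation of the curve gives $c(\gamma_1)=c(\gamma_2)=1$.

By Theorem \ref{main}(3), $\mcrs(U/S)$ is equivalent to the category of finite $R$-modules $M$ with two commuting automorphisms which agree on $M[1/t]$. So $\Mon$ is not an equivalence, but Corollary \ref{schlesinger} still computes the differential Galois groups of all regular-singular vector bundles.
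\end{ex}

\begin{ex}[Four planes become concurrent]
Let $U=\af^3_R\smallsetminus\{xyz(x+y+z-t)=0\}$. The compactification $\PP^3_R$ is good away from one closed point, so $\dim Z_0=d-3$ and $\Mon$ is an equivalence. The special fibre carries a free action of $\CC^\times$ and has Euler characteristic $0$. The nearby fibre is the complement of four affine planes in general position, and has Euler characteristic $1-4+6-4=-1$. Hence $U$ has no good compactification.
\end{ex}

\begin{ex}[Deformation to the normal bundle]
Let $W$ be a smooth connected projective variety, and let $Y\subsetneq W$ be a smooth connected closed subvariety. Blow up $Y\times\{0\}$ in $W\times\af^1$ and remove the strict transform of $W\times\{0\}$. This gives a smooth family $\cu\to\af^1$ with general fibre $W$, whose special fibre is the normal bundle of $Y$. Since $\cu$ contains $Y\times\af^1$, the map $c$ for $U=\cu_R$ is the natural map $\pi_1(Y^\an)\to\pi_1(W^\an)$.

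If $Y$ is a hyperplane section and $\dim W\ge3$, this map is bijective by the Lefschetz theorem. Hence
\[
\mcrs(U/S)\simeq\Rep_R\bigl(\pi_1(W^\an)\bigr).
\]
There is no good compactification, because the generic fibre of $U$ is proper and the special fibre is not.
\end{ex}

\end{document}
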